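\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NN}{\mathbb N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\Nb}{\mathcal N}

\begin{document}

\title{When products of projections converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergence of projections in every order is a compactness property. Convergence in every fair order has no Borel characterization once there are four spaces.

Let $L_1,\dots,L_K$ be closed subspaces of a Hilbert space. We determine exactly which of the sums $\sum_{i\in I}L_i^\perp$ must be assumed closed to force all products of the orthogonal projections to converge in norm: of any two index sets that differ in one element, at least one is needed. For a given family, all products converge if and only if all orbits are relatively compact.

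An order is fair if it uses every space infinitely often. For $K\ge4$ we prove a dichotomy. If Kopeck\'a's Johnson graph condition fails, all families $\tilde L_k\subset L_k$ converge in every fair order. If it holds, the families that do so form a complete coanalytic set. For $K=3$ the convergent families form a Borel set, whose exact class we find.
\end{abstract}

\maketitle

\section*{Introduction}

Consider closed subspaces $L_1,\dots,L_K$ of a Hilbert space $H$ and the orthogonal projections $P_1,\dots,P_K$ onto them. An \emph{order} is a sequence $k_1,k_2,\dots$ in $[K]=\{1,\dots,K\}$. It is \emph{fair} if every index occurs in it infinitely often. An order and a point $z_0\in H$ generate the iterates
\begin{equation}\label{iter}
z_n=P_{k_n}z_{n-1}.
\end{equation}
They always converge weakly \cite{AA}. They converge in norm if $K=2$ \cite{N}, and if the order is periodic \cite{Ha} or quasi-periodic \cite{S}; for other classes of orders see \cite{Th,EM}. Norm convergence can fail for every $K\ge3$ \cite{P1,P2,KM,KP}. We call the family \emph{convergent} if (\ref{iter}) converges in norm for all $z_0$ and all orders, and \emph{fair-convergent} if it does so for all $z_0$ and all fair orders. The problem is to recognize these families.

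Call $I\subset[K]$ \emph{regular} if $\sum_{i\in I}L_i^\perp$ is closed. Bauschke \cite{B} proved that the family is convergent if all $I$ are regular. This hypothesis is also the basis of the recent work \cite{GT,BT}; other angle conditions appear in \cite{PRZ1,PRZ2,O}. Deutsch and Hundal \cite{DH} asked whether regularity of $[K]$ alone suffices. Kopeck\'a \cite{K} showed that for fair orders it does if $K\le4$ and does not if $K\ge5$.

The main theorem of \cite{K} says that, for $K\ge4$, a condition on the Johnson graph $J(K,4)$ holds exactly when \emph{some} family of subspaces $\tilde L_k\subset L_k$ is not fair-convergent. This leaves open what happens for the spaces $L_k$ themselves; compare \cite[Example 5.3]{K}.

We settle that question, and we find the sharp form of Bauschke's theorem. The relevant conditions are the following, where $\SSS$ is the semigroup generated by the identity and $P_1,\dots,P_K$.
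\begin{enumerate}
\item[(a)] Every subset of $[K]$ is regular.
\item[(b)] Of any two subsets of $[K]$ that differ in exactly one element, at least one is regular.
\item[(c)] There is $M$ such that $|x-wx|^2\le M(|x|^2-|wx|^2)$ for all $x\in H$ and $w\in\SSS$ (Sakai's inequality).
\item[(d)] Every orbit $\SSS x$ is relatively compact.
\item[(e)] The family is convergent.
\item[(f)] The family is fair-convergent.
\end{enumerate}
We show that
$$
\text{(a)}\Rightarrow\text{(b)}\Rightarrow\text{(c)}\Rightarrow\text{(d)}\Leftrightarrow\text{(e)}\Rightarrow\text{(f)}.
$$
By Theorem~\ref{cube}, a list of sets assumed to be regular forces (e) \emph{if and only if} it forces (b) on purely combinatorial grounds. For instance, the sets of even size suffice, and so do the sets of odd size, or all proper subsets of $[K]$.

The equivalence (d)$\Leftrightarrow$(e) is Theorem~\ref{compact}. It shows that convergence in every order is automatically uniform in the order, and that it passes to all under-relaxed and averaged methods. It also shows that (e) is a Borel property of the family. For $K=3$, conditions (e) and (f) coincide.

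Our main result, Theorem~\ref{main}, says that for $K\ge4$ there is no comparable description of (f). Whenever the Johnson condition holds, the fair-convergent families $\tilde L_k\subset L_k$ form a \emph{complete coanalytic} set. This contains the construction in \cite{K}, which gives one family outside that set. It follows that no criterion built from angles, spectra, ranks, norms of products and countably many limits and quantifiers can characterize fair convergence. In particular, a characterization such as the one in \cite{K} cannot be had for the spaces $L_k$ themselves.

Sections~\ref{sums} and~\ref{orbits} contain the positive results. In Section~\ref{graph} we construct products that move a vector along the edges of a tree. In Section~\ref{examples} we use them to show that the positive results are optimal. Section~\ref{fair} is devoted to fair orders. Two elementary lemmas are postponed to Section~\ref{appen}.

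\medskip
{\bf Notation.} Hilbert spaces are real or complex, $\NN=\{0,1,\dots\}$, and $|x|$ is the norm of $x$. We write $P(X)$ for the orthogonal projection onto $X$, and $g\otimes g$ for the operator $x\mapsto\langle x,g\rangle g$. For $I\subset[K]$ let $L_I=\bigcap_{i\in I}L_i$ and $P_I=P(L_I)$.

A \emph{word over} $I$ is a finite string of letters from $I$, and we use the same symbol for the corresponding product of projections. These products, including $\Id$, form the semigroup $\SSS_I$. An \emph{$I$-round} is a word $P_ku$ with $k\in I$, where $u$ uses exactly the letters of $I\setminus\{k\}$. For $I\ne\emptyset$, every word over $I$ has the form $uR_N\cdots R_1$, where $N\ge0$, the $R_n$ are $I$-rounds, and $u$ is a word over a proper subset of $I$.

For contractions $T_i$ and arbitrary vectors $y_i$ we have
\begin{equation}\label{tele}
|T_N\cdots T_1y_0-y_N|\le\sum_{i=1}^N|T_iy_{i-1}-y_i|.
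\end{equation}
When $H$ is separable, we identify subspaces with their projections and use the strong operator topology. The $K$-tuples of subspaces then form a Polish space. For descriptive set theory we refer to \cite{Ke}.

\section{Closed sums}\label{sums}

Sets with at most one element are regular. If $I\ne\emptyset$ is regular, then by \cite[Theorem 5.19]{BB} there is $C$ such that
\begin{equation}\label{reg}
\dist(y,L_I)\le C\max_{i\in I}\dist(y,L_i)\qquad(y\in H).
\end{equation}
The next proposition shows that we may drop one index on the left-hand side. The device of testing against the round with the smallest loss of norm comes from the treatment of quasi-periodic orders in \cite{S}.

\begin{proposition}\label{sakai}
Suppose there is $C\ge1$ such that
\begin{equation}\label{rel}
\dist(y,L_{I\setminus\{k\}})\le C\max_{i\in I}\dist(y,L_i)
\end{equation}
whenever $y\in H$, $I\subset[K]$, $|I|\ge2$ and $k\in I$. Then there is $M=M(C,K)$ such that
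\begin{equation}\label{sak}
|x-wx|^2\le M(|x|^2-|wx|^2)\qquad(x\in H,\ w\in\SSS).
\end{equation}
In particular, the family is convergent.
\end{proposition}

\begin{proof}
We prove (\ref{sak}) for $w\in\SSS_I$ by induction on $|I|$. If $|I|\le1$, it holds with $M=1$. Let $|I|\ge2$, suppose $M$ works for all proper subsets of $I$, and put $a=\sqrt M+1$.

Write $w=uR_N\cdots R_1$ with $I$-rounds $R_n=P_{j_n}u_n$. We may assume $N\ge1$. Let
$$
x_0=x,\quad x_n=R_nx_{n-1},\quad \delta_n^2=|x_{n-1}|^2-|x_n|^2,\quad D=|x|^2-|wx|^2.
$$
By the induction hypothesis, every point visited while $u_n$ is applied to $x_{n-1}$ lies within $\sqrt M\delta_n$ of $x_{n-1}$. Also $|u_nx_{n-1}-x_n|\le\delta_n$. The round visits each $L_i$, $i\in I$, and so
$$
\max_{i\in I}\dist(x_{n-1},L_i)\le a\delta_n.
$$
Choose $p$ with $\delta_p$ minimal and put $y=x_{p-1}$. The vector $x_{n-1}-u_nx_{n-1}$ is orthogonal to $L_{I\setminus\{j_n\}}$, and $u_nx_{n-1}-x_n$ is orthogonal to $L_{j_n}$. Hence (\ref{rel}) gives
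$$
|\langle x_{n-1}-x_n,y\rangle|\le\sqrt M\delta_n\cdot Ca\delta_p+\delta_n\cdot a\delta_p\le Ca^2\delta_n^2.
$$
Summing, we get $|\langle x_r-y,y\rangle|\le Ca^2D$ for $0\le r\le N$. Therefore
$$
|x_r-y|^2=|x_r|^2-|y|^2-2\operatorname{Re}\langle x_r-y,y\rangle\le(1+2Ca^2)D.
$$
Taking $r=0$ and $r=N$, and applying the induction hypothesis to $u$, we obtain
$$
|x-wx|\le\bigl(2\sqrt{1+2Ca^2}+\sqrt M\bigr)\sqrt D.
$$
This completes the induction. The norms $|z_n|$ converge, so (\ref{sak}) makes $\{z_n\}$ a Cauchy sequence.
\end{proof}

\begin{theorem}\label{cube}
For a collection $\RR$ of subsets of $[K]$ the following are equivalent:
\begin{enumerate}
\item[(i)] every family $L_1,\dots,L_K$, in any Hilbert space, for which all members of $\RR$ are regular is convergent;
\item[(ii)] every such family satisfies {\rm(\ref{sak})} for some $M$;
\item[(iii)] if $J\subset[K]$, $|J|\ge2$ and $k\in[K]\setminus J$, then $J\in\RR$ or $J\cup\{k\}\in\RR$.
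\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii), and let $|I|\ge2$ and $k\in I$. Then $I$ or $I\setminus\{k\}$ is regular. Since $L_I\subset L_{I\setminus\{k\}}$, in either case (\ref{reg}) implies (\ref{rel}). Proposition~\ref{sakai} gives (ii), and (ii) implies (i). If (iii) fails, we relabel so that $J=[m]$ and $k=m+1$. Example~\ref{nested} below then shows that (i) fails.
\end{proof}

\section{Convergent products and compact orbits}\label{orbits}

Compactness is a classical sufficient condition for norm convergence of products; see \cite{Br,DKR}. Here we show that it is also necessary.

\begin{theorem}\label{compact}
For $x\in H$ the following are equivalent:
\begin{enumerate}
\item[(i)] the iterates of $z_0=x$ converge in norm for every order;
\item[(ii)] the orbit $\SSS x$ is relatively compact;
\item[(iii)] for every $\eps>0$ there is $\delta>0$ such that $|y-Ty|<\eps$ whenever $y\in\conv(\SSS x)$, $T\in\conv\SSS$ and $|y|^2-|Ty|^2<\delta$;
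\item[(iv)] $T_n\cdots T_1x$ converges in norm for all $T_1,T_2,\dots\in\conv\SSS$.
\end{enumerate}
If they hold, then $R_N\cdots R_1x\to P_{[K]}x$ uniformly over all sequences of $[K]$-rounds $R_1,R_2,\dots$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The points satisfying (i) form a closed subspace that is invariant under the self-adjoint operators $P_k$. Restricting to it, we may assume that the family is convergent.

We show by induction on $|I|$ that $\SSS_Iy$ is relatively compact for every $y\in H$. This is trivial for $I=\emptyset$. Suppose it holds for all proper subsets of $I$. By Tychonoff's theorem the strong closure $\mathcal U$ of $\bigcup_{J\subsetneq I}\SSS_J$ is strongly compact. So is the strong closure $\mathcal K$ of the set of $I$-rounds, because $\mathcal K\subset\bigcup_kP_k\,\mathcal U$. Recall that multiplication of contractions is jointly strongly continuous.

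Fix $y$ and put $y'=y-P_Iy$. We claim that
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \max_{R_1,\dots,R_N\in\mathcal K}|R_N\cdots R_1y'|=0.
\end{equation}
The maxima decrease with $N$. Suppose they are all at least $c>0$. By compactness of the countable power of $\mathcal K$, there is a single sequence $R_n\in\mathcal K$ such that $y_N=R_N\cdots R_1y'$ has norm at least $c$ for every $N$. Let $y_0=y'$, and choose $I$-rounds $R_n'$ with $|R_n'y_{n-1}-y_n|<c2^{-n-1}$. By (\ref{tele}), $|R_N'\cdots R_1'y'|\ge c/2$ for all $N$.

On the other hand, the iterates of $y'$ along the concatenation of the $R_n'$ converge in norm. They stay in $L_I^\perp$ and visit each $L_i$, $i\in I$, infinitely often, so their limit is $0$. This contradiction proves (\ref{unif}).

Given $\eps>0$, take $N$ for which the maximum in (\ref{unif}) is less than $\eps$. A word over $I$ with at least $N$ rounds sends $y$ to within $\eps$ of $P_Iy$. All other words send $y$ into the compact set $\bigcup_{n<N}\mathcal U\mathcal K^ny$. Thus $\SSS_Iy$ is totally bounded. The case $I=[K]$ gives (ii), and (\ref{unif}) gives the last assertion of the theorem.

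(ii)$\Rightarrow$(iii). The closed convex hull of $\SSS x$ is compact. So if (iii) fails, there are $y\in H$ and $T_n\in\conv\SSS$ with $|T_ny|\to|y|$ and $\liminf|y-T_ny|>0$. Looking at the first letter that moves $y$, we find $c>0$ such that each $w\in\SSS$ either fixes $y$ or satisfies $|wy|\le|y|-c$. Write $T_n$ as a convex combination of words, and let $t_n$ be the total weight of those that do not fix $y$. Then $|T_ny|\le|y|-ct_n$ and $|y-T_ny|\le2t_n|y|$, a contradiction.

(iii)$\Rightarrow$(iv). The set $\conv\SSS$ is a semigroup of contractions. The norms of the vectors $T_n\cdots T_1x$ converge, so (iii) shows that these vectors form a Cauchy sequence. Finally, (iv) contains (i).
\end{proof}

\begin{corollary}\label{borel}
If $H$ is separable, the convergent $K$-tuples form an $F_{\sigma\delta}$ set. For $K=3$ they are exactly the fair-convergent ones.
\end{corollary}

\begin{proof}
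Let $\{x_j\}$ be dense in $H$. By Theorem~\ref{compact}, a family is convergent if and only if for all $j$ and $m\ge1$ there is $N$ such that, for every word $w$, some word $w'$ of length at most $N$ satisfies $|wx_j-w'x_j|\le1/m$. For fixed $j,m,N$ this is a closed condition. If $K=3$, an order that is not fair eventually uses at most two letters, and \cite{N} applies.
\end{proof}

\section{Moving along a tree}\label{graph}

Long runs of two projections, interrupted by a third one, can carry a unit vector to an orthogonal one with almost no loss. This idea is due to Paszkiewicz \cite{P1,P2}; see also \cite{KM}. So is the idea of separating the scales of neighbouring steps \cite{P2}. We need a version for trees in which all choices are local, and we give a complete proof.

Let $\mathcal G$ be an infinite tree with all degrees at most $3$. Orient its edges, and colour them $1,2,3$ so that edges with a common vertex get different colours. Give each edge $e$ a \emph{tolerance} $\eps_e\in(0,1)$. Distinct edges with a common vertex are at distance $1$. Let $\Nb(e)$ be the set of edges at distance at most $1$ from $e$.

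Let $W$ be a Hilbert space with an orthonormal basis $\{\xi_a\}$ indexed by the vertices. For an edge $e$ from $a$ to $b$, let $W_e$ be the span of $\xi_a$ and $\xi_b$. Lemma~\ref{plane}, applied with $\eps_e/3$, provides a number $N$, vectors $g_l\in W_e$ with $\sum_{l=1}^N|g_l|^2\le1$, numbers $\lambda_l\in(0,1]$ and positive integers $m_j,t_j$ such that the operators
$$
\Phi_e(t)=\sum_{l=1}^N\bigl(1-\exp(-\lambda_lt)\bigr)\,g_l\otimes g_l\qquad(t\ge0)
$$
satisfy
\begin{equation}\label{turn}
\bigl|\exp(-m_N\Phi_e(t_N))\cdots\exp(-m_1\Phi_e(t_1))\xi_a-\xi_b\bigr|<\eps_e/3.
\end{equation}
We use the same data for edges of the same tolerance. Note that $0\le\Phi_e(t)\le\min\{1,t\}P(W_e)$. For numbers $\Gamma_e,\Lambda_e\in[0,1/3]$ and $n\in\NN$ put
$$
F(n)=\Id-\sum_f\Gamma_f\Phi_f(\Lambda_fn).
$$
The edges of each colour contribute an operator between $0$ and $\Id/3$ to the sum. Hence $F(n)$ is a positive contraction.

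\begin{lemma}\label{edges}
The numbers $\Gamma_e,\Lambda_e$ can be chosen in $\{1/3,1/4,\dots\}$ so that the following holds. For each edge $e$, from $a$ to $b$, there are positive integers $n_1,\dots,n_r$ and vectors $y_0=\xi_a,y_1,\dots,y_r$ in the unit ball of $W_e$ with
\begin{equation}\label{run}
\sum_{i=1}^r|F(n_i)y_{i-1}-y_i|+|y_r-\xi_b|<\eps_e.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] the list $n_1,\dots,n_r$ is determined by the edges within distance $4$ of $e$, with their colours and tolerances;
\item[(ii)] such lists and vectors still exist if the numbers $\Lambda_e$ of the edges of colour $1$ are replaced by smaller reciprocals of integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta_e=\eps_e/(12\sum_jm_jt_j)$, using the data of $e$. Every number below is chosen as the largest admissible element of $\{1/3,1/4,\dots\}$.

First choose $\Gamma_e$ for colour $1$, then for colour $2$, then for colour $3$. We require that (\ref{turn}) hold with the bound $2\eps_e/3$ when each factor $\exp(-m_j\Phi_e(t_j))$ is replaced by $(\Id-\Gamma_e\Phi_e(t_j))^{m_j/\Gamma_e}$. We also require
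$$
\Gamma_e\le\eta_f\Gamma_f\quad\text{for all $f\in\Nb(e)$ of smaller colour than $e$.}
$$
Next choose $\Lambda_e$ for colour $3$, then $2$, then $1$, subject to
$$
\Gamma_e\Lambda_e\le\eta_f\Gamma_f\Lambda_f\quad\text{for all $f\in\Nb(e)$ of larger colour than $e$.}
$$
All sufficiently small values are admissible at each step. For any two edges $e,f$ at distance $1$ we now have
\begin{equation}\label{sep}
\Gamma_f\min\{1,\Lambda_f/\Lambda_e\}\le\eta_e\Gamma_e.
\end{equation}

The list for $e$ consists of the integer $t_j/\Lambda_e$ repeated $m_j/\Gamma_e$ times, for $j=1,\dots,N$ in turn. Put $y_i=(\Id-\Gamma_e\Phi_e(\Lambda_en_i))y_{i-1}$. Then $|y_r-\xi_b|<2\eps_e/3$. Apart from $e$, only the at most four edges at distance $1$ act on $W_e$. So if $n_i=t_j/\Lambda_e$, then (\ref{sep}) gives
$$
|F(n_i)y_{i-1}-y_i|\le\sum_{f\in\Nb(e)\setminus\{e\}}\Gamma_f\min\{1,t_j\Lambda_f/\Lambda_e\}\le4t_j\eta_e\Gamma_e.
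$$
The sum over $i$ is at most $4\eta_e\sum_jm_jt_j=\eps_e/3$. This proves (\ref{run}).

Each of the two recursions has depth at most two, which gives (i). The numbers $\Lambda_e$ of colour $1$ are only subject to upper bounds, which gives (ii).
\end{proof}

We now represent all the $F(n)$ as compressions of the powers of one operator. For an edge $e$, let $E_e=\ell_2^N\oplus W_e$. Let $B_e$ be the operator on $W_e$ that divides each of its two basis vectors by the degree of the corresponding vertex. Define $V_e:W\to E_e$ by
$$
V_ex=\Bigl(\bigl(\Gamma_e^{1/2}\langle x,g_l\rangle\bigr)_{l=1}^N,\ \bigl(B_e-\Gamma_e\textstyle\sum_lg_l\otimes g_l\bigr)^{1/2}P(W_e)x\Bigr).
$$
The square root exists because $B_e\ge\Id/3$. Since $\sum_eV_e^*V_e=\sum_eB_eP(W_e)=\Id$, the maps $V_e$ together embed $W$ isometrically into $E=\bigoplus_eE_e$. From now on we regard $W$ as a subspace of $E$. The embedding does not involve the $\Lambda_e$, and $\xi_a$ lies in the sum of the $E_e$ over the edges at $a$.

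Let $A_e$ multiply the $l$-th coordinate of $\ell_2^N$ by $\exp(-\Lambda_e\lambda_l)$ and be the identity on the second summand of $E_e$. Put $A=\bigoplus_eA_e$. Then $\exp(-1)\Id\le A\le\Id$, and $V_e^*(\Id-A_e^n)V_e=\Gamma_e\Phi_e(\Lambda_en)$. Hence
\begin{equation}\label{comp}
P(W)A^nx=F(n)x\qquad(x\in W,\ n\in\NN).
\end{equation}
Finally, in the \emph{block} $\hat E_e=E_e\oplus E_e$ let $X_e=E_e\oplus\{0\}$, and let $Y_e$ be the graph of $(A_e^{-1}-\Id)^{1/2}$. We identify $E_e$ with $X_e$. Then
\begin{equation}\label{XY}
P(X_e)P(Y_e)h=A_eh\qquad(h\in X_e).
\end{equation}

\section{Examples}\label{examples}

In this section $\mathcal G$ is the ray $0\to1\to2\to\cdots$. The edge starting at $j$ has tolerance $2^{-j-2}$, and it has colour $1$ for even $j$ and colour $2$ for odd $j$. By (\ref{run}) and (\ref{tele}), a suitable infinite product of the operators $F(n)$, $n\ge1$, brings $\xi_0$ within $1/2$ of $\xi_1,\xi_2,\dots$ in turn. This product does not converge in norm.

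The first example completes the proof of Theorem~\ref{cube}.

\begin{example}\label{nested}
Let $2\le m<K$. There is a family $L_1,\dots,L_K$ for which all subsets of $[K]$ other than $[m]$ and $[m+1]$ are regular, and for which the iterates diverge for some starting point and some order that uses exactly the letters $1,\dots,m+1$, each infinitely often.
\end{example}

\begin{proof}
Let $H=E^m$, with elements $(h,y_1,\dots,y_{m-1})$, and let $G=((m-1)(A^{-1}-\Id))^{1/2}$. Define surjections $C_1,\dots,C_m:H\to E$ and $C_{m+1}:H\to E\ominus W$ by
\begin{gather*}
C_i(h,y)=y_i\quad(i<m),\qquad C_m(h,y)=y_1+\dots+y_{m-1}-Gh,\\
C_{m+1}(h,y)=h-P(W)h.
\end{gather*}
Put $L_i=\ker C_i$ for $i\le m+1$, and $L_i=\{0\}$ for $i>m+1$.

A set that contains some $i>m+1$ is regular, since then $L_i^\perp=H$. Let $I\subset[m+1]$ with $[m]\not\subset I$. The joint map $(C_i)_{i\in I}$ is onto the product of the target spaces: if $m\in I$, then some $y_j$ with $j\notin I$ is free to adjust the value of $C_m$. Its adjoint therefore has closed range. This range is $\sum_{i\in I}L_i^\perp$, so $I$ is regular.

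The product $Q=P_1\cdots P_{m-1}$ is the projection onto the first copy of $E$. We have $P_m=\Id-C_m^*(C_mC_m^*)^{-1}C_m$ and $C_mC_m^*=(m-1)\Id+G^2=(m-1)A^{-1}$. Hence, for $h$ in the first copy of $E$,
$$
QP_mh=h-(m-1)^{-1}GAGh=Ah.
$$
By (\ref{comp}), the word $P_{m+1}(QP_m)^n$ acts on $W$ as $F(n)$. The divergent product of the $F(n)$ gives the required order.
\end{proof}

For $K\in\{3,4\}$ this also settles the fair version of Theorem~\ref{cube}: the collection $\RR$ forces fair convergence if and only if it contains $[K]$ or all subsets of size $K-1$. Sufficiency follows from \cite[Corollary 2.3]{K} in the first case and from Theorem~\ref{cube} in the second. Necessity follows from Example~\ref{nested} with $m=K-1$. For $K=4$ the cited result does need fairness, as $L_4=\{0\}$ shows. For $K\ge5$ we do not determine which collections force fair convergence.

Next we show that the Borel class in Corollary~\ref{borel} cannot be lowered.

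\begin{proposition}\label{pi3}
For $K\ge3$ the set of convergent $K$-tuples in $\ell_2$ is complete for the class $F_{\sigma\delta}$.
\end{proposition}

\begin{proof}
Adding copies of the whole space reduces the problem to $K=3$. Let $\alpha\in\{0,1\}^\NN$ have its ones at the positions $p_0<p_1<\cdots$. For the edge $e$ starting at $2i$, divide $\Lambda_e$ by $p_i+1$ if $p_i$ exists, and replace $\Lambda_e$ by $0$ otherwise. With these parameters put $L_1=\bigoplus X_e$, $L_2=\bigoplus Y_e$ and $L_3=W$ in $\bigoplus\hat E_e$. Only $L_2$ depends on $\alpha$. Each $\Lambda_e$ is continuous in $\alpha$, so $P_2$ is strongly continuous in $\alpha$.

We have $L_3\subset L_1$. By (\ref{XY}) and (\ref{comp}), the part of an order between two consecutive letters $3$ acts on $W$ as some $F(n)$, and every $F(n)$ arises in this way. If $\alpha$ has infinitely many ones, the triple is not convergent, by Lemma~\ref{edges}(ii).

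Otherwise $\Lambda_e=0$ for infinitely many edges. Then $W$ is an orthogonal sum of finite dimensional spaces that are invariant under all $F(n)$. So, along a fair order, the iterates with $k_n=3$ form a relatively compact set. The whole sequence converges weakly \cite{AA} and its norms decrease, hence it converges in norm. By Corollary~\ref{borel} the triple is convergent.

To $\beta\in\{0,1\}^{\NN\times\NN}$ assign the orthogonal sum of the triples given by its rows. This assignment is continuous. The sum is convergent if and only if all summands are, that is, if and only if each row of $\beta$ has finitely many ones. The set of such $\beta$ is complete for $F_{\sigma\delta}$ \cite[Section 23.A]{Ke}.
\end{proof}

\section{Fair orders of $K\ge4$ spaces}\label{fair}

Say that $U\subset[K]$ is \emph{touching} if $L_U$ is infinite dimensional or $U$ is not regular. The \emph{Johnson condition} of \cite{K} requires a collection $\VV$ of touching four-element sets that covers $[K]$ and is connected, two sets being adjacent if they share three elements.

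A \emph{tree on} $\NN$ is a set $\TT$ of finite sequences from $\NN$ that is closed under initial segments. It is \emph{well-founded} if it has no infinite branch. The trees on $\NN$ form a compact metrizable space, in which the well-founded ones form a complete coanalytic set \cite[Sections 27.A and 32.B]{Ke}. We write $|s|$ for the length of a sequence $s$, and $sj$ for $s$ followed by $j$.

\begin{theorem}\label{main}
Let $K\ge4$, and let $L_1,\dots,L_K$ be closed subspaces of a separable Hilbert space. Let $\mathfrak X$ be the Polish space of all families of closed subspaces $\tilde L_k\subset L_k$, and let $\mathfrak F$ be the set of its fair-convergent members.
\begin{enumerate}
\item[(i)] If the Johnson condition fails, then $\mathfrak F=\mathfrak X$.
\item[(ii)] If the Johnson condition holds, then $\mathfrak F$ is complete coanalytic. In fact, there is a continuous map from the trees on $\NN$ to $\mathfrak X$, under which only one of the $K$ subspaces varies, such that the image of $\TT$ belongs to $\mathfrak F$ if and only if $\TT$ is well-founded.
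\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 2.4]{K}; the new statement is (ii). Here is the idea. Three letters can move a vector along an infinite ray. To use the remaining letters, the vector must leave the ray through one of infinitely many gates, and this leads to a new ray. The gates are indexed by the nodes of $\TT$. Deeper gates can be passed with less loss, but at a fixed depth every transfer of mass through a gate costs a fixed proportion of it. So any mass that survives a fair order has to follow a branch of $\TT$. The use of a walk in the Johnson graph to exchange letters one at a time is taken from \cite{K}.

\begin{proof}[Proof of {\rm(ii)}]
A family is outside $\mathfrak F$ if and only if there is a fair order along which the iterates of some point of a fixed countable dense set are not Cauchy. This is the projection of a Borel condition, so $\mathfrak F$ is coanalytic. It remains to construct the map.

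\medskip
\emph{Step 1: the graph.} There are ordered triples $\tau_0,\tau_1,\dots,\tau_\rho=\tau_0$, each of three distinct letters, with the following properties. Every letter occurs in one of them. Consecutive triples differ in exactly one position, and their four letters form a member of $\VV$.

To see this, take a walk $U_1,\dots,U_p$ through all of $\VV$ and start with a triple in $U_1$. Given a triple in $U_i$, one replacement brings in the fourth letter of $U_i$. At most one more replacement within $U_i$ leads to the letters of $U_i\cap U_{i+1}$. After treating $U_p$, retrace all the replacements.

For every finite sequence $s$ from $\NN$ take a ray $(s,0)\to(s,1)\to\cdots$. For all $s$ and $j$, add an oriented path of $14+2\rho$ edges from $(s,j)$ to $(sj,0)$, and call it the \emph{gate} $\gamma(sj)$. The result is a tree $\mathcal G$ with root $(\emptyset,0)$ and degrees at most $3$. Colour its edges properly with three colours. Give the ray edge starting at $(s,j)$ the tolerance $2^{-|s|-j-5}$. Give each edge of $\gamma(s)$ the tolerance $2^{-|s|-4}/(14+2\rho)$. Along any oriented path the tolerances add up to at most $3/16$. Carry out the construction of Section~\ref{graph} for $\mathcal G$.

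Assign a triple $\tau(e)$ to each edge. The ray edges and the first $14$ edges of each gate get $\tau_0$. The remaining edges of a gate get $\tau_1,\tau_1,\tau_2,\tau_2,\dots,\tau_\rho,\tau_\rho$, in this order.

A letter has the \emph{role} $X$, $Y$ or $Z$ on an edge $f$ if it is the first, second or third entry, respectively, of $\tau(e)$ for some $e\in\Nb(f)$. The edges of $\Nb(f)$ carry either one triple or two consecutive ones. Hence a letter has at most one role on $f$, and the letters with a role on $f$ lie in some $U_f\in\VV$.

Fix a letter $k_*$ that is not in $\tau_0$. It has roles only on gates, and only from their 14th edge on. Given a tree $\TT$ on $\NN$, \emph{erase the roles of $k_*$ on all gates $\gamma(s)$ with $s\notin\TT$}. This is the only use of $\TT$ in the construction. Call an edge \emph{open} if it lies on a ray or on a gate $\gamma(s)$ with $s\in\TT$.

\medskip
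\emph{Step 2: the model spaces.} Let $M_k\subset\bigoplus_f\hat E_f$ be the closed span of
\begin{itemize}
\item the spaces $X_f$ for which $k$ has the role $X$ on $f$;
\item the spaces $Y_f$ for which $k$ has the role $Y$ on $f$;
\item the vectors $\xi_a$ for which $k$ has the role $Z$ on all edges at $a$.
\end{itemize}
These pieces are mutually orthogonal.

For an edge $e$ from $a$ to $b$, write $\tau(e)=(k,k',k'')$, and take $n_i$ and $y_i$ from Lemma~\ref{edges}. Let $\psi_e$ be the word that consists, for $i=1,\dots,r$ in turn, of $n_i$ repetitions of the pair $k',k$ followed by one letter $k''$. Let $\ell_e$ be its length.

Suppose $e$ is open. Then $k,k',k''$ have the roles $X,Y,Z$ on all of $\Nb(e)$. By (\ref{XY}),
$$
\bigl(P(M_k)P(M_{k'})\bigr)^{n_i}y_{i-1}=A^{n_i}y_{i-1},
$$
and all vectors met in this computation lie in the blocks of $\Nb(e)$. On these blocks $P(M_{k''})$ acts as $P(W')$ for a subspace $W'$ with $W_e\subset W'\subset W$. So (\ref{comp}) gives
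\begin{equation}\label{model}
\bigl|P(M_{k''})\bigl(P(M_k)P(M_{k'})\bigr)^{n_i}y_{i-1}-y_i\bigr|\le|F(n_i)y_{i-1}-y_i|.
\end{equation}

\medskip
\emph{Step 3: the spaces $\tilde L_k$.} Put
$$
\theta_f=\min\{\eps_e/(4\ell_e):\ e\text{ is within distance }2\text{ of }f\}.
$$
Lemma~\ref{embed} gives mutually orthogonal finite dimensional spaces $H_f\subset H$, an isometric identification of $\hat E_f$ with a subspace of $H_f$, and isometries $S_f^k:\hat E_f\to H_f\cap L_k$ for $k\in U_f$, such that
\begin{equation}\label{tilt}
|S_f^kx-x|\le2\theta_f|x|,\qquad\|(S_f^k)^*S_f^l\|\le\cos\theta_f\quad(k\ne l).
\end{equation}
None of these objects depends on $\TT$. Let $S_k$ be the sum of the $S_f^k$ over all $f$ with $k\in U_f$. Define
$$
\tilde L_k=S_kM_k\subset L_k,\qquad\tilde P_k=P(\tilde L_k)=S_kP(M_k)S_k^*.
$$
Only $\tilde L_{k_*}$ depends on $\TT$. It has the form
\begin{equation}\label{clock}
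\tilde L_{k_*}=\bigoplus_{s\in\TT\setminus\{\emptyset\}}D_s,
\end{equation}
where $D_s$ is a fixed subspace of the sum of the $H_f$ over the edges of $\gamma(s)$ from the 14th on. Hence the family depends continuously on $\TT$.

\medskip
\emph{Step 4: a branch gives divergence.} Let $e$ be an open edge from $a$ to $b$. Let $k$ be a letter of $\tau(e)$, and let $x$ be a vector of norm at most $1$ in the blocks of $\Nb(e)$. Both $S_k^*x$ and $P(M_k)S_k^*x$ lie in blocks within distance $2$ of $e$. By (\ref{tilt}) and the choice of $\theta_f$,
$$
|\tilde P_kx-P(M_k)x|\le\eps_e/\ell_e.
$$
We apply this to each of the $\ell_e$ projections that occur in (\ref{model}) for $i=1,\dots,r$. Together with (\ref{run}) and (\ref{tele}), it shows that the word $\psi_e$, evaluated in the projections $\tilde P_k$, sends $\xi_a$ to within $2\eps_e$ of $\xi_b$.

Suppose $\TT$ has an infinite branch. Follow the oriented path from the root through the gates indexed by the initial segments of the branch. All its edges are open. Concatenate their words $\psi_e$. The resulting order is fair, because each gate uses every letter. By (\ref{tele}), the iterates of $\xi_{(\emptyset,0)}$ come within $3/8$ of infinitely many orthonormal vectors. So they do not converge in norm.

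\medskip
\emph{Step 5: mass passing through the gates.} For $s\ne\emptyset$, let $c(s)$ be the vertex between the 7th and 8th edges of $\gamma(s)$. Let $\Omega_s$ be the sum of the spaces $H_f$ of these two edges. Let $Q_s$ project onto the sum of the $H_f$ over all edges that $c(s)$ separates from the root. For a fixed length $|s|=d$, the spaces $\Omega_s$ are mutually orthogonal, and so are the ranges of the $Q_s$.

The numbers $\theta_f$ of the 7th and 8th edges are determined by the edges $5,\dots,10$ of the gate and their lists. By Lemma~\ref{edges}(i), these lists depend only on the colours and tolerances of the edges $1,\dots,14$. For fixed $d$ there are only finitely many possibilities. Hence there is $\kappa_d$ such that $\sin^{-2}\theta_f\le\kappa_d$ for the 7th and 8th edges of all gates $\gamma(s)$ with $|s|=d$.

Let $x\in\tilde L_l$ and $k\ne l$. Since $x$ is in the range of $S_l$, (\ref{tilt}) gives
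$$
|\tilde P_kx|^2\le|S_k^*x|^2\le\sum_f\cos^2\theta_f\,|P(H_f)x|^2.
$$
Therefore
\begin{equation}\label{loss}
\sum_f\sin^2\theta_f\,|P(H_f)x|^2\le|x|^2-|\tilde P_kx|^2=|x-\tilde P_kx|^2.
\end{equation}

Fix $s\ne\emptyset$. Each of the orthogonal pieces of $\tilde L_k$ lies on one side of $c(s)$, except possibly the line through $S_k\xi_{c(s)}\in\Omega_s$. So $\tilde P_k=P'+p$, where $P'$ and $p$ are projections with orthogonal ranges, $P'$ commutes with $Q_s$, and the range of $p$ lies in $\Omega_s$. Put $u=Q_spx$ and $v=Q_s(x-\tilde P_kx)$. Then
$$
|Q_s\tilde P_kx|^2=|Q_sP'x|^2+|u|^2,\qquad|Q_sx|^2=|Q_sP'x|^2+|u+v|^2.
$$
These two quantities differ by at most $|u|^2+2|v|^2$, and $|u|\le|P(\Omega_s)x|$. Summing over $|s|=d$ and using (\ref{loss}), we obtain
\begin{equation}\label{flux}
\sum_{|s|=d}\Bigl||Q_s\tilde P_kx|^2-|Q_sx|^2\Bigr|\le(\kappa_d+2)\bigl(|x|^2-|\tilde P_kx|^2\bigr).
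\end{equation}

\medskip
\emph{Step 6: divergence gives a branch.} Let $z_n=\tilde P_{k_n}z_{n-1}$ for a fair order. Deleting repetitions, we may assume $k_{n+1}\ne k_n$. Then (\ref{loss}) and (\ref{flux}) apply to $x=z_n$ and $k=k_{n+1}$ for all $n\ge1$. Their right-hand sides are summable in $n$.

By (\ref{loss}), $P(H_f)z_n\to0$ for each $f$. By (\ref{flux}), for each $d\ge1$ the vectors $(|Q_sz_n|^2)_{|s|=d}$ converge \emph{in the norm of} $\ell_1(\NN^d)$. Put $Q_\emptyset=\Id$, $D_\emptyset=\{0\}$ and
$$
\mu(s)=\lim_{n\to\infty}|Q_sz_n|^2.
$$

There are infinitely many $n$ with $k_n=k_*$. For these $n$, (\ref{clock}) shows that $Q_sz_n=0$ if $s\notin\TT$, and that
$$
|Q_sz_n|^2=|P(D_s)z_n|^2+\sum_{j\in\NN}|Q_{sj}z_n|^2\qquad\text{for every }s.
$$
The first term on the right tends to $0$, because $D_s$ lies in the sum of finitely many $H_f$. The convergence in $\ell_1$ allows us to pass to the limit in the series. Thus
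$$
\mu(s)=\sum_{j\in\NN}\mu(sj)\quad\text{for all }s,\qquad\mu(s)=0\quad\text{for }s\notin\TT.
$$
If $\mu(\emptyset)>0$, we can choose inductively an infinite sequence all of whose initial segments have positive $\mu$. It is a branch of $\TT$. So if $\TT$ is well-founded, then $\lim|z_n|^2=\mu(\emptyset)=0$, and the family is fair-convergent.
\end{proof}

Taking $L_1=\dots=L_K=\ell_2$, and recalling Corollary~\ref{borel} and Proposition~\ref{pi3}, we obtain the complexity of fair convergence for every $K$.

\begin{corollary}\label{final}
The set of fair-convergent $K$-tuples of subspaces of $\ell_2$ is the whole space for $K\le2$, a complete $F_{\sigma\delta}$ set for $K=3$, and a complete coanalytic set for $K\ge4$.
\end{corollary}

A complete coanalytic set is not analytic, and in particular it is not Borel. So for $K\ge4$, any countable list of Borel sufficient conditions misses some fair-convergent family. Likewise, any countable list of Borel necessary conditions is satisfied by some family with a divergent fair product.

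\section{Appendix}\label{appen}

The first lemma imitates a slow rotation by projections onto nearby lines, as in \cite{P1,KM}.

\begin{lemma}\label{plane}
Let $u,v$ be orthonormal and $\eps>0$. There are $N$, vectors $g_1,\dots,g_N$ in the span of $u,v$ with $\sum_l|g_l|^2\le1$, numbers $\lambda_l\in(0,1]$, and positive integers $m_j,t_j$, such that $\Phi(t)=\sum_l(1-\exp(-\lambda_lt))\,g_l\otimes g_l$ satisfies
$$
\bigl|\exp(-m_N\Phi(t_N))\cdots\exp(-m_1\Phi(t_1))u-v\bigr|<\eps.
$$
\end{lemma}

\begin{proof}
We work in the span of $u,v$. Choose $N$ so that $\varphi=\pi/(2N)$ satisfies $1-\cos^N\varphi<\eps$. Put
$$
v_l=\cos(l\varphi)u+\sin(l\varphi)v,\qquad h_l=-\sin(l\varphi)u+\cos(l\varphi)v.
$$
Successive projections onto the lines through $v_1,\dots,v_N$ send $u$ to $(\cos^N\varphi)v$. For integers $p\ge1$ and $q\ge2$ let
$$
g_l=q^{(l-N-1)/2}h_l,\quad\lambda_l=q^{-2l},\quad t_j=q^{2j},\quad m_j=pq^{N+1-j}.
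$$
Then $\sum_l|g_l|^2\le1$. The coefficient of $h_l\otimes h_l$ in $m_j\Phi(t_j)$ is
$$
pq^{l-j}\bigl(1-\exp(-q^{2(j-l)})\bigr).
$$
It equals $p(1-\exp(-1))$ for $l=j$, and it is at most $pq^{-|l-j|}$ otherwise. So if first $q\to\infty$ and then $p\to\infty$, the operator $\exp(-m_j\Phi(t_j))$ tends to the projection onto the line through $v_j$.
\end{proof}

The second lemma places finite dimensional blocks close to the given spaces, with a prescribed small angle between the copies.

\begin{lemma}\label{embed}
For $f$ in a countable set, let $\hat E_f$ be a finite dimensional Hilbert space, $U_f\subset[K]$ a touching set, and $\theta_f\in(0,1)$. There are mutually orthogonal finite dimensional subspaces $H_f\subset H$ and isometries $\iota_f:\hat E_f\to H_f$ and $S_f^k:\hat E_f\to H_f\cap L_k$, $k\in U_f$, such that $\|S_f^k-\iota_f\|\le2\theta_f$ and $\|(S_f^k)^*S_f^l\|\le\cos\theta_f$ for $k\ne l$.
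\end{lemma}

\begin{proof}
By \cite[Lemma 1.2]{K}, if $U$ is touching, then the orthogonal complement of any finite dimensional subspace contains unit vectors that are arbitrarily close to all $L_k$, $k\in U$.

Fix an orthonormal basis in each $\hat E_f$. For every basis vector $x$ of $\hat E_f$ we choose unit vectors $u_{x,i}$, $i\in\{0\}\cup U_f$. We take them so close to the spaces $L_k$, $k\in U_f$, that $u_{x,i}^k=P_ku_{x,i}/|P_ku_{x,i}|$ is defined and lies within $\theta_f$ of $u_{x,i}$. We make these countably many choices one at a time. Each new vector is taken orthogonal to $u'$, $P_ku'$ and $P_kP_lu'$ for all earlier vectors $u'$ and all $k,l\in[K]$.

Then the spaces spanned by $u_{x,i},P_1u_{x,i},\dots,P_Ku_{x,i}$ are mutually orthogonal. Let $H_f$ be the sum of those that belong to $\hat E_f$, and set
$$
\iota_fx=u_{x,0},\qquad S_f^kx=\cos\theta_f\,u_{x,0}^k+\sin\theta_f\,u_{x,k}^k.
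$$
We have $|S_f^kx-\iota_fx|\le2\theta_f$, and $|\langle S_f^kx,S_f^lx\rangle|\le\cos^2\theta_f$ for $k\ne l$. Different basis vectors are sent to mutually orthogonal spaces, so the operator bounds follow.
\end{proof}

\begin{thebibliography}{PRZ2}

\bibitem[AA]{AA} I. Amemiya and T. Ando, \emph{Convergence of random products of contractions in Hilbert space}, Acta Sci. Math. (Szeged) 26 (1965), 239--244.

\bibitem[B]{B} H. H. Bauschke, \emph{A norm convergence result on random products of relaxed projections in Hilbert space}, Trans. Amer. Math. Soc. 347 (1995), 1365--1373.

\bibitem[BB]{BB} H. H. Bauschke and J. M. Borwein, \emph{On projection algorithms for solving convex feasibility problems}, SIAM Rev. 38 (1996), 367--426.

\bibitem[BT]{BT} H. H. Bauschke and T. T. Tung, \emph{Extending Meshulam's result on the boundedness of orbits of relaxed projections onto affine subspaces from finite to infinite-dimensional Hilbert spaces}, arXiv:2602.00544.

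\bibitem[Br]{Br} R. E. Bruck, \emph{Random products of contractions in metric and Banach spaces}, J. Math. Anal. Appl. 88 (1982), 319--332.

\bibitem[DH]{DH} F. Deutsch and H. Hundal, \emph{Slow convergence of sequences of linear operators II: arbitrarily slow convergence}, J. Approx. Theory 162 (2010), 1717--1738.

\bibitem[DKR]{DKR} J. Dye, M. A. Khamsi and S. Reich, \emph{Random products of contractions in Banach spaces}, Trans. Amer. Math. Soc. 325 (1991), 87--99.

\bibitem[EM]{EM} R. Eskandari and M. S. Moslehian, \emph{Convergence of random products of projections under infinite-periodic selections}, arXiv:2609.13957.

\bibitem[GT]{GT} C. S. G\"unt\"urk and N. T. Thao, \emph{Unrestricted (random) products of projections in Hilbert space: regularity, absolute convergence of trajectories and statistics of displacements}, Pure Appl. Funct. Anal. 8 (2023), 519--532.

\bibitem[Ha]{Ha} I. Halperin, \emph{The product of projection operators}, Acta Sci. Math. (Szeged) 23 (1962), 96--99.

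\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem[K]{K} E. Kopeck\'a, \emph{When products of projections diverge}, arXiv:1901.01921.

\bibitem[KM]{KM} E. Kopeck\'a and V. M\"uller, \emph{A product of three projections}, Studia Math. 223 (2014), 175--186.

\bibitem[KP]{KP} E. Kopeck\'a and A. Paszkiewicz, \emph{Strange products of projections}, Israel J. Math. 219 (2017), 271--286.

\bibitem[N]{N} J. von Neumann, \emph{On rings of operators. Reduction theory}, Ann. of Math. 50 (1949), 401--485.

\bibitem[O]{O} I. Oppenheim, \emph{Angle criteria for uniform convergence of averaged projections and cyclic or random products of projections}, Israel J. Math. 223 (2018), 343--362.

\bibitem[P1]{P1} A. Paszkiewicz, \emph{The Amemiya--Ando conjecture falls}, arXiv:1203.3354.

\bibitem[P2]{P2} A. Paszkiewicz, \emph{In the Amemiya--Ando problem 3 is enough}, arXiv:1208.0905.

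\bibitem[PRZ1]{PRZ1} E. Pustylnik, S. Reich and A. J. Zaslavski, \emph{Convergence of non-cyclic infinite products of operators}, J. Math. Anal. Appl. 380 (2011), 759--767.

\bibitem[PRZ2]{PRZ2} E. Pustylnik, S. Reich and A. J. Zaslavski, \emph{Convergence of non-periodic infinite products of orthogonal projections and nonexpansive operators in Hilbert space}, J. Approx. Theory 164 (2012), 611--624.

\bibitem[S]{S} M. Sakai, \emph{Strong convergence of infinite products of orthogonal projections in Hilbert space}, Appl. Anal. 59 (1995), 109--120.

\bibitem[Th]{Th} D. K. Thimm, \emph{Most iterations of projections converge}, J. Math. Anal. Appl. (2024).

\end{thebibliography}

\end{document}
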